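\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Anomaly sum rule and the $\pi^0\to2\gamma$ decay width\\ at the $0.7\%$ level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{abstract}
The quark mass correction to the anomaly prediction for
$\pi^0\to2\gamma$ is calculated by dispersion relations. Its
isospin-breaking part, including the two-loop chiral logarithms, is
expressed through one form factor of isospin-symmetric QCD. The
quark-disconnected part of this form factor obeys a superconvergent
sum rule, which the $\eta$ and $\eta'$ mesons saturate to within
$4\%$. The connected excited states enter with the small weight
$4m_u-m_d$. Published lattice and experimental data then give a
correction of $(2.60\pm0.30)\%$ to the amplitude and
$\Gamma(\pi^0\to2\gamma)=8.10\pm0.05$ eV. The error is half that of
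the two-loop chiral prediction and a quarter of that of the direct
lattice calculation. The width is $2.3$ standard deviations above the
PrimEx value.
\end{abstract}

\hspace{3mm} PACS numbers: 11.30.Rd, 11.55.Hx, 13.20.Cz

\newpage

For massless $u$ and $d$ quarks the $\pi^0\to2\gamma$ amplitude is
fixed by the axial anomaly \cite{ABJ}, which appears in the dispersion
relation as a pole at zero mass \cite{DZ}. For the physical masses a
few percent of the anomaly is carried by heavier states. Ioffe and
Oganesian \cite{IO} estimated this part from $\pi^0-\eta$ mixing and
obtained $\Gamma(\pi^0\to2\gamma)=7.93\ {\rm eV}\pm1.5\%$. PrimEx has
since reached the same accuracy, $7.802\pm0.117$ eV \cite{PrimEx}, and
a measurement to better than $1\%$ is proposed \cite{JLab}. A more
accurate prediction is therefore needed.

The chiral expansion gives $8.10\pm0.08$ eV \cite{GBH},
$8.06\pm0.02\pm0.06$ eV \cite{AM} and, in the later two-loop analysis
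of Kampf and Moussallam, $8.09\pm0.11$ eV \cite{KM}. These results rely
on an expansion in $m_s$, and the correction which survives at
$m_u=m_d$ enters them only through estimates. Lin, Feng, Jin, Liu and
Luo \cite{Lin} have recently computed the mass correction on the
lattice and found $8.09\pm0.22$ eV. Most of their error comes from the
isospin-breaking term and from a small but noisy disconnected diagram.
Below, the isospin-breaking term is obtained from a sum rule. Its
leading part is not expanded in $m_s$ or $1/N_c$, and its $\eta$ and
$\eta'$ residues are taken from the lattice calculation \cite{ETM} and
from the measured two-photon widths. The ingredients of the error
which are estimates are identified as they appear.

Put $P_q=\bar q\,i\gamma_5q$ and
\be
\hat m=\frac{m_u+m_d}{2},\qquad \kappa=\frac{m_d-m_u}{m_d+m_u},\qquad
D_{3,0}=\sqrt2\,\hat m\,(P_u\mp P_d).
\ee
The divergence of the current
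$(\bar u\gamma_\mu\gamma_5u-\bar d\gamma_\mu\gamma_5d)/\sqrt2$ is the
sum of the electromagnetic anomaly and the operator
$D=D_3-\kappa D_0$, with $\langle0|D|\pi^0\rangle=f_{\pi^0}m_\pi^2$.
Here and below $m_\pi$ is the $\pi^0$ mass. For two real photons with
momenta $p,p'$ and $s=(p+p')^2$ define
\be
\langle2\gamma|D|0\rangle=\frac{\sqrt2\,\alpha}{\pi}\,G(s)\,E,\qquad
E=\epsilon_{\alpha\beta\rho\sigma}\,
\epsilon^*_\alpha\epsilon'^*_\beta\,p_\rho p'_\sigma .
\ee
The form factors $G_3$ and $G_0$ of $D_3$ and $D_0$ are defined in the
same way. The decay amplitude of a pseudoscalar meson $n$ is $A_nE$,
so that $\Gamma(n\to2\gamma)=A_n^2m_n^3/64\pi$.

By the anomalous Ward identity, the matrix element of the divergence
is proportional to $[G(s)-1]E$. By gauge invariance it is also equal
to $sE$ times a form factor of the current. This form factor is
regular at $s=0$, since there are no massless hadrons. Hence $G(0)=1$,
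which is the sum rule of \cite{IO} in the form used in
\cite{Kitazawa,Moussallam,Lin}. Let a bar denote a form factor with its
pion pole removed:
\be
G(s)=\frac{(1+\delta)\,m_\pi^2}{m_\pi^2-s}+\bar G(s),\qquad
1+\delta=\frac{\pi f_{\pi^0}A_\pi}{\sqrt2\,\alpha}.
\ee
Then
\be
\delta=-\bar G(0),\qquad
\Gamma(\pi^0\to2\gamma)=\Gamma^{(0)}
\left(\frac{f_\pi}{f_{\pi^0}}\right)^2(1+\delta)^2 .
\label{exact}
\ee
With $f_\pi=\sqrt2F_\pi$, $F_\pi=92.320(97)$ MeV and $m_\pi=134.977$
MeV \cite{PDG,Lin}, the lowest approximation is
\be
\Gamma^{(0)}=\frac{\alpha^2m_\pi^3}{32\pi^3f_\pi^2}
=7.743\pm0.016\ {\rm eV}.
\label{zero}
\ee

Consider first the ratio of decay constants in (\ref{exact}). The
strong interaction changes it by less than $10^{-4}$ \cite{KM}.
Virtual photons do not renormalize the anomaly, so (\ref{exact})
remains valid at relative order $\alpha$. However, $f_{\pi^0}$ is then
the constant of QCD with QED, while $f_\pi$ in (\ref{zero}) refers to
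pure QCD. The correction is known \cite{AM,KM}:
\begin{multline}
\frac{f_\pi}{f_{\pi^0}}-1=
e^2\Big[-\frac43(K_1^r+K_2^r)+2K_3^r-K_4^r
-\frac{10}{9}(K_5^r+K_6^r)\Big]\\
+\frac{m_{\pi^+}^2-m_\pi^2}{64\pi^2F_\pi^2}
\Big(5+4\ln\frac{m_\pi^2}{\mu^2}+\ln\frac{m_K^2}{\mu^2}\Big).
\end{multline}
At $\mu=0.77$ GeV the resonance sum rules of \cite{AM04} give
$10^3K^r_{1,\dots,6}=-2.71$, $0.69$, $2.71$, $1.38$, $11.59$, $2.77$.
The two terms are then $-0.085\%$ and $-0.230\%$, and
\be
f_\pi/f_{\pi^0}=1-(0.315\pm0.10)\% .
\label{em}
\ee
The error is an estimate. It covers the variation of $\mu$ from $0.5$
to $1$ GeV at fixed $K_i^r$. It also covers the use of the older
constants of \cite{BU}, for which the first term vanishes.
Electromagnetic corrections to $\delta$ itself are of order
$\alpha\hat m$ and are neglected.

We now calculate $\delta$. From here on $G_3$ and $G_0$ refer to the
theory with $m_u=m_d=\hat m$, and $\kappa G_3'$ is the first-order
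change of $G_3$ when the masses are split. The pion mass does not
change at this order, and $G_0$ has no pion pole by isospin. Thus
(\ref{exact}) gives
\be
\delta=-\bar G_3(0)+\kappa\,[\,G_0(0)+\xi\,]+O(\kappa^2),\qquad
\xi=-\bar G_3'(0).
\label{split}
\ee
The first two terms are those computed in \cite{Lin}. The
$O(\kappa^2)$ term was estimated there to be $-0.004\%$, and we drop
it.

The term $G_0(0)$ is of order $\hat m$, and $\xi$ is of order
$\hat m^2$. Let us show that $\xi$ has no chiral logarithm at this
order. In the two-flavour chiral Lagrangian with an isovector
pseudoscalar source, neither the even-parity terms through $O(p^4)$
nor the Wess--Zumino term contain a vertex linear in $m_u-m_d$. A loop
graph for $G_3'$ at $O(p^8)$ therefore has one loop, with $m_u-m_d$ in
an odd-parity vertex of order $p^6$. Such a vertex contains the mass
matrix or the source only once \cite{BGT}. The source must then sit at
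an $O(p^2)$ vertex, where it creates an odd number of pions. With only
one loop available, a single pion line separates it from the photons.
The loop is either a tadpole or a charged-pion bubble attached to one
real photon. It only renormalizes the pion propagator and the two
vertices by constants. Loops thus contribute to the pion pole but not
to $\bar G_3'$, and
\be
\xi={\rm const}\cdot\hat m^2+O(\hat m^3)
\ee
up to logarithms in the last term. All logarithms of order
$\kappa\hat m^2$ in $\delta$ must be contained in $G_0(0)$.

This can be checked against the two-loop amplitude. We use the
$O(p^6)$ Lagrangian with the couplings $c_i\equiv c_i^W$ of
\cite{BGT}, as written in Eq.~(3) of \cite{KM}. Take a singlet source
$\chi=i\omega$, and put $\varphi=\pi^a\tau^a/F_\pi$ and
$Q={\rm diag}(2/3,-1/3)$. To the required order
\be
\chi_-=2i\omega(1-\varphi^2/2),\quad \chi_+=2\omega\varphi,\quad
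f_{-\mu\nu}=i[\varphi,Q]F_{\mu\nu},
\ee
\be
f_{+\mu\nu}=\big(2Q-\tfrac14[\varphi,[\varphi,Q]]\big)F_{\mu\nu}.
\ee
Contracting the pion fields gives
$\pi^a\pi^b/F_\pi^2\to t\,\delta^{ab}$, where
$t=m_\pi^2\ln(m_\pi^2/\mu^2)/(4\pi F_\pi)^2$. In the $c_2$ operator we
first integrate by parts and replace the commutator of covariant
derivatives by the field strength. The remaining term contains the
pion current, whose expectation value vanishes for a real photon. In
units of the tree-level $c_7$ vertex the contributions are
\be
\begin{array}{lll}
c_2:\ -9t, & c_3:\ 5(1-\frac32t)-9t,\quad & c_4:\ 9t,\\[1mm]
c_5:\ -18t,\quad & c_7:\ 1-\frac32t, & c_8:\ 2(1-\frac32t).
\end{array}
\ee
Their sum is
\be
G_0(0)\propto 5c_3+c_7+2c_8
-\tfrac32\,t\,(6c_2+11c_3-6c_4+12c_5+c_7+2c_8).
\ee
All six coefficients agree with the isospin-breaking logarithm in
Eq.~(18) of \cite{KM}.

To evaluate (\ref{split}), sort the quark diagrams by the number of
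photons attached to the loop which contains the pseudoscalar density.
Denote the classes with two, one and no such photons by $G_c$, $G_v$
and $G_p$. The last class cancels in $G_3$. Since
$(e_u^2+e_d^2)/(e_u^2-e_d^2)=5/3$ and $(e_u+e_d)/(e_u-e_d)=1/3$, we
have exactly
\be
G_3=G_c+G_v,\qquad G_0=\tfrac53G_c+\tfrac13G_v+G_p .
\label{wick}
\ee
The isovector Ward identity holds for each gluon field, and its
anomaly involves only the loop of the current. Hence $G_c(0)=1$ and
$G_v(0)=0$. The pion residues of $G_c$ and $G_v$ are therefore
$1+\delta_c$ and $\delta_v$, where
\be
\delta_c=-\bar G_c(0),\qquad \delta_v=-\bar G_v(0).
\ee
These are the connected and disconnected isospin-symmetric corrections
of \cite{Lin}. Because $G_0$ has no pion pole,
$G_0(0)=-\frac53\delta_c-\frac13\delta_v+\bar G_p(0)$, and
\be
\delta=\Big(1-\frac53\kappa\Big)\delta_c
+\Big(1-\frac13\kappa\Big)\delta_v+\kappa\,[\,\bar G_p(0)+\xi\,].
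\label{three}
\ee
The coefficient of $\delta_c$ is $2(4m_u-m_d)/3(m_u+m_d)\approx0.39$.
The connected excited states of isospin one and zero, such as
$\pi(1300)$ and $\eta(1295)$, largely cancel each other. Their errors
should therefore not be added independently.

The main correction is $\bar G_p(0)$. The $\eta$ and $\eta'$ poles
occur only in $G_p$, because $G_c$ and $G_v$ describe the isovector
channel. By (\ref{wick}), $G_p$ also has a pion pole, which cancels
that of the other two terms. Its unsubtracted dispersion relation is
\be
\frac{G_p(s)}{m_\pi^2}=-\frac{x_\pi}{m_\pi^2-s}
+\sum_{n=\eta,\eta'}\frac{x_n}{m_n^2-s}
+\int\frac{\rho(s')\,ds'}{s'-s},
\label{disp}
\ee
where $x_\pi=\frac53(1+\delta_c)+\frac13\delta_v$ and
\be
x_n=\frac{h_n}{f_\pi m_\pi^2}
\left[\frac{\Gamma(n\to2\gamma)}{\Gamma^{(0)}}\,
\frac{m_\pi^3}{m_n^3}\right]^{1/2},\qquad
h_n=\langle0|D_0|n\rangle .
\label{xn}
\ee
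The signs of $A_\eta$ and $A_{\eta'}$ are taken to be those of the
quark model, as in all the works cited above. The density $\rho$
contains only the failure of the Okubo--Zweig--Iizuka (OZI)
cancellation between the two isospin channels.

Consider the term of order $1/s$ in $G_p$ at large negative $s$, in
three-flavour QCD and to first order in $\hat m$. We use the standard
power counting for the transition of a spin-zero quark density into two
real photons \cite{LN}; the argument has the status usual for QCD
factorization. There are three configurations at this power.
\begin{enumerate}
\item The quark loop of the density is entirely hard. It contains one
chirality-changing vertex, so it vanishes without a second factor
$\hat m$.
\item The quark pair created by the density is collinear with one
photon and turns into it through the chiral-odd distribution amplitude
\cite{BBK}. The other photon is emitted by the hard subgraph.
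\item The quark and the antiquark move along different photons. Each
turns into its photon in a subgraph of large virtuality, and they
exchange a soft quark.
\end{enumerate}
Any further quark pair leaving the hard subgraph costs a power of $s$.
In $G_p$ no photon is attached to the quark line of the density. In
cases 2 and 3 there is thus a closed loop of large virtuality which
carries exactly one photon. At leading power this loop is independent
of the quark masses, so it is proportional to $e_u+e_d+e_s=0$. Hence
the $1/s$ term is absent, and (\ref{disp}) gives
\be
x_\eta+x_{\eta'}+\int\rho(s)\,ds=x_\pi .
\label{super}
\ee
The hard loop of case 1 corrects this at order
$\hat m^2/m_\pi^2<10^{-3}$, with a coefficient of order $\alpha_s^2$.
With $\rho=0$ and $x_\pi=5/3$, Eq.~(\ref{super}) reduces to a known
relation of the Feldmann--Kroll--Stech mixing scheme \cite{FKS}. The
sum rule shows how that relation is corrected in QCD.

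Equation (\ref{super}) can be tested. In \cite{ETM} the matrix
elements of the pseudoscalar density are computed directly and are
presented in the form
\be
h_\eta=m_\pi^2f_l\cos\phi,\qquad h_{\eta'}=m_\pi^2f_l\sin\phi,
\ee
with $f_l=138.6(4.4)$ MeV and $\phi=39.3(2.0)^\circ$. That work uses
one angle for the light and strange densities, so we double the error
of $\phi$. For $\Gamma(\eta\to2\gamma)=515(18)$ eV and
$\Gamma(\eta'\to2\gamma)=4.34(14)$ keV \cite{PDG}, the square roots in
(\ref{xn}) are $0.997(17)$ and $1.253(20)$. Using the measured widths
in place of the isospin-symmetric ones affects $\delta$ only at order
$\kappa^2$. We find
\be
x_\eta=0.819,\qquad x_{\eta'}=0.842,\qquad
x_\eta+x_{\eta'}=1.66\pm0.06,
\label{xs}
\ee
while $x_\pi=1.67$ for the values of $\delta_c$ and $\delta_v$ given
below. The two mesons saturate the sum rule within the error.

The sum rule also reduces the dependence on the unknown function
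$\rho$. Multiply (\ref{super}) by $m_\pi^2/M^2$, with $M^2$ arbitrary,
and use it in (\ref{disp}) at $s=0$. Equation (\ref{three}) becomes
\be
\delta=\Big(1-\frac53\kappa\Big)\delta_c
+\Big(1-\frac13\kappa\Big)\delta_v
+\delta_{\eta\eta'}+\kappa\xi+\delta_r ,
\label{master}
\ee
\be
\delta_{\eta\eta'}=\kappa m_\pi^2\bigg[\frac{x_\pi}{M^2}
+\sum_{n=\eta,\eta'}x_n\Big(\frac1{m_n^2}-\frac1{M^2}\Big)\bigg],
\ee
\be
\delta_r=\kappa m_\pi^2\int\rho(s)\Big(\frac1s-\frac1{M^2}\Big)ds .
\ee
The excited resonances lie above $s_1=1.25\ {\rm GeV}^2$. Below $s_1$
there is only a continuum of three or more mesons, which begins at two
loops. The two-loop logarithms change the amplitude by about $0.03\%$
\cite{KM}, and we neglect this region. Choose $M^2=2s_1$, which
minimizes the maximum of $|1/s-1/M^2|$ on $s\ge s_1$. Then, for any
shape and sign of $\rho$,
\be
|\delta_r|\le\frac{\kappa m_\pi^2}{2s_1}\,V,\qquad
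V=\int_{s_1}^\infty|\rho(s)|\,ds .
\label{bound}
\ee

We take $\kappa=0.368(11)$, which corresponds to $m_u/m_d=0.462(12)$
\cite{PDG,Lin}. With (\ref{xs}),
\be
\delta_{\eta\eta'}=0.00670\,(0.668+2.402+0.581)=2.45\% .
\label{poles}
\ee
The errors of $f_l$, $\phi$ and the two widths contribute $0.07\%$,
$0.06\%$ and $0.03\%$, or $0.10\%$ in quadrature. This correction is
twice that found in \cite{IO}. The reason is that $h_\eta$ exceeds its
octet value $f_\pi m_\pi^2/\sqrt3$ by about $40\%$, and that the
$\eta'$ couples to $D_0$ directly.

The value of $V$ has to be estimated. The $\pi(1300)$ contributes
$-\frac53x_{\pi(1300)}$ to $\int\rho\,ds$, where $x_{\pi(1300)}$ is
defined as in (\ref{xn}) with $D_3$ in place of $D_0$. Its decay
constant is about $0.024f_\pi$ \cite{MK}. Its two-photon width is less
than 72 eV, according to the Belle limit quoted in \cite{KM}. These
values give $|x_{\pi(1300)}|<2.2\times0.10=0.22$. The OZI rule implies
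that the nearly degenerate $\eta(1295)$ cancels most of this. We assume
no cancellation at all and take $V=0.4$, so that
\be
\delta_r=(0\pm0.11)\% .
\ee

Next, $\xi$ is dominated by the $\eta$ pole, whose contribution is
enhanced by $1/m_\eta^4$. By the soft-pion theorem, the mass splitting
generates the off-diagonal squared mass $-\kappa h_n/f_\pi$ between
$\pi^0$ and the meson $n$. The meson acquires a pion component, and
\be
\langle0|D_3|n\rangle=-\kappa h_n\frac{m_\pi^2}{m_n^2-m_\pi^2}.
\ee
Consequently
\be
\kappa\xi\simeq\kappa\sum_{n=\eta,\eta'}
\frac{x_n\,m_\pi^4}{m_n^2(m_n^2-m_\pi^2)}=(0.13\pm0.08)\% .
\ee
The momentum dependence of the mixing and the contact terms are of
relative order $m_\eta^2/(1\ {\rm GeV})^2\sim0.3$ for the $\eta$. We
have assigned twice this as the error. It coincides with the error of
the partial lattice estimate $-0.01(8)\%$, in which only the pion state
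was retained \cite{Lin}.

It remains to specify $\delta_c$ and $\delta_v$. For the first we use
the continuum result of \cite{Lin},
\be
\delta_c=(0.25\pm0.46)\% .
\ee
The second was found there to be $-0.14(20)\%$ and $0.04(31)\%$ at two
lattice spacings. A straight line through these two points gives
$0.25(73)\%$ in the continuum, but this mainly amplifies the noise.
Indeed, $\delta_v$ vanishes at $\hat m=0$. It also vanishes at
$m_s=\hat m$, where the loop carrying a single photon is proportional
to $e_u+e_d+e_s$. Its natural size is therefore
$m_\pi^2m_K^2/(4\pi F_\pi)^4\approx0.25\%$, and it is absent in the
chiral predictions quoted above. A relative discretization error of
about $20\%$, as estimated in \cite{Lin}, is immaterial for so small a
quantity. We therefore use the weighted mean of the two values,
\be
\delta_v=(-0.09\pm0.17)\% .
\label{dv}
\ee

The terms of (\ref{master}) are collected below.
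\begin{center}
\begin{tabular}{lrr}
\hline
Term & Value (\%) & Error (\%)\\
\hline
$\delta_{\eta\eta'}$ & $2.45$ & $0.10$\\
$\kappa\xi$ & $0.13$ & $0.08$\\
$(1-5\kappa/3)\,\delta_c$ & $0.10$ & $0.18$\\
$(1-\kappa/3)\,\delta_v$ & $-0.08$ & $0.15$\\
$\delta_r$ & $0$ & $0.11$\\
error of $\kappa$, all terms & & $0.07$\\
\hline
$\delta$ & $2.60$ & $0.30$\\
\hline
\end{tabular}
\end{center}
The total is consistent with the direct lattice value
$\delta=(2.3\pm1.4)\%$ \cite{Lin}. Its part
$\kappa G_0(0)=(2.3\pm0.3)\%$ may be compared with the lattice
continuum value $1.8(1.1)\%$, which is not an input here. Combining
$\delta$ with (\ref{exact}), (\ref{zero}) and (\ref{em}), and adding
the errors in quadrature, we obtain
\be
\Gamma(\pi^0\to2\gamma)=8.10\pm0.05\ {\rm eV}.
\label{final}
\ee

The dependence of (\ref{final}) on the choices made above is as
follows.
\begin{itemize}
\item Without the sum rule (\ref{super}), that is for
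$M^2\to\infty$, the bound (\ref{bound}) doubles and the result is
$8.10\pm0.06$ eV.
\item The three-flavour lattice average $m_u/m_d=0.485$ \cite{FLAG}
lowers the width by $0.02$ eV.
\item Under the assumptions of \cite{KM}, which amount to $\delta_v=0$
and $|\delta_c|<0.09\%$, the result is $8.10\pm0.04$ eV. This is to be
compared with the error $0.11$ eV found there.
\item If the suppression of $\delta_v$ is disregarded and the two-point
extrapolation is used in place of (\ref{dv}), the result is
$8.15\pm0.11$ eV. A continuum calculation of this one diagram would
thus be the most useful check of our error.
\end{itemize}

The width (\ref{final}) agrees with the results of
\cite{GBH,AM,KM,Lin} and has a smaller error than any of them. It
exceeds the PrimEx value by $0.30\pm0.13$ eV, and the error of this
difference is now mainly experimental. The measured width corresponds
to $\delta=(0.7\pm0.8)\%$, whereas the $\eta$ and $\eta'$ term
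(\ref{poles}) alone gives $2.45\%$. A measurement with an error of
$0.7\%$ and an unchanged central value would raise the discrepancy to
about four standard deviations.

\begin{thebibliography}{99}
\bibitem{ABJ} S.L. Adler, Phys. Rev. 177 (1969) 2426; J.S. Bell and
R. Jackiw, Nuovo Cim. A60 (1969) 47; S.L. Adler and W.A. Bardeen,
Phys. Rev. 182 (1969) 1517.
\bibitem{DZ} A.D. Dolgov and V.I. Zakharov, Nucl. Phys. B27 (1971) 525.
\bibitem{IO} B.L. Ioffe and A.G. Oganesian, Phys. Lett. B647 (2007) 389.
\bibitem{PrimEx} I. Larin et al., Science 368 (2020) 506.
\bibitem{JLab} A. Accardi et al., Eur. Phys. J. A60 (2024) 173.
\bibitem{GBH} J.L. Goity, A.M. Bernstein and B.R. Holstein,
Phys. Rev. D66 (2002) 076014.
\bibitem{AM} B. Ananthanarayan and B. Moussallam, JHEP 05 (2002) 052.
\bibitem{KM} K. Kampf and B. Moussallam, Phys. Rev. D79 (2009) 076005,
arXiv:0901.4688.
\bibitem{Lin} T. Lin, X. Feng, L.-C. Jin, C. Liu and Q.-Y. Luo,
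arXiv:2608.31024.
\bibitem{ETM} K. Ottnad et al., arXiv:2503.09895.
\bibitem{Kitazawa} Y. Kitazawa, Phys. Lett. B151 (1985) 165.
\bibitem{Moussallam} B. Moussallam, Phys. Rev. D51 (1995) 4939.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D110
(2024) 030001.
\bibitem{AM04} B. Ananthanarayan and B. Moussallam, JHEP 06 (2004) 047,
hep-ph/0405206.
\bibitem{BU} R. Baur and R. Urech, Nucl. Phys. B499 (1997) 319.
\bibitem{BGT} J. Bijnens, L. Girlanda and P. Talavera, Eur. Phys. J. C23
(2002) 539.
\bibitem{LN} Z.L. Liu and M. Neubert, JHEP 04 (2020) 033; M. K\"onig and
M. Neubert, JHEP 08 (2015) 012.
\bibitem{BBK} P. Ball, V.M. Braun and N. Kivel, Nucl. Phys. B649 (2003)
263.
\bibitem{FKS} T. Feldmann, P. Kroll and B. Stech, Phys. Rev. D58 (1998)
114006.
\bibitem{MK} K. Maltman and J. Kambor, Phys. Rev. D65 (2002) 074013.
\bibitem{FLAG} Y. Aoki et al. (Flavour Lattice Averaging Group),
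arXiv:2411.04268.
\end{thebibliography}

\end{document}
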